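# Sideband Asymmetry, Interaction Phases and Floquet Crossings in Damped Higher-Order Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of higher-order nonlinear Schrödinger equations show repeated Floquet critical-point crossings under viscous damping and none under nonlinear mean-flow damping. Schober related this contrast to a restoring term in the interaction-phase equations of a five-mode truncation, without deducing a spectral consequence. We prove the contrast for the full equations near Stokes waves. For every prescribed number and all sufficiently small viscosities, there is an open set of initial data whose viscous evolution has at least that many crossings, while the mean-flow damped evolution is global and never has one. Crossing-free evolution also occurs near waves with any number of imaginary double points.

The mechanism is the sideband asymmetry. To leading order, a complex crossing requires two opposite sidebands of equal modulus, with their interaction phase in an explicit arc. Mean-flow damping preserves the sign of the asymmetry, and viscous damping does not. We also correct the sign of the restoring term and give criteria for the interaction phases of the full equation to lock, remain bounded, or drift.

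## 1 Introduction

A modulated wave train can be described through the exchange of energy between a carrier and its sidebands [5], or through the spectrum of the Zakharov–Shabat operator [6]. Under the integrable nonlinear Schrödinger (NLS) flow this spectrum is fixed. Under perturbation its bands move, and they can reconnect at critical points of the Floquet discriminant.

Schober and Islas [2, 3] followed the bands numerically for higher-order NLS (HONLS) equations with mean-flow damping [7] and with viscous damping [8]. In the comparison [2], only the viscous solutions underwent crossings. Schober [1] then found that, in a five-mode truncation, mean-flow damping adds a term $-\kappa_j\sin\psi_j$ to the equations for the interaction phases $\psi_1,\psi_2$. As [1] points out, this implies neither phase locking nor persistence of a band configuration.

Related work addresses the physical origin of the damping [4], the stabilizing effect of linear loss [15], its effect on NLS spectral gaps in perturbation theory [10], and well-posedness without the mean-flow term [14]. We know of no earlier proof of the spectral contrast in any regime.

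Here we treat the carrier–sideband regime without truncation and obtain three results.

1. The long-time behavior of the interaction phases is determined by explicit criteria (Theorem 4.1).
2. Near suitable Stokes waves with $M$ imaginary double points, mean-flow damping produces no crossing for all $t\ge0$. Viscous damping produces at least $M$ from the same data (Theorem 5.2).
3. Near the first threshold amplitude, the viscous count can be made arbitrarily large while the mean-flow count stays zero (Theorem 5.4).

These results concern small modulations. They do not cover the large-amplitude breather data simulated in [1, 2].

Section 2 fixes the equations and the spectral terminology. Section 3 gives the sideband system, Section 4 treats the phases, and Section 5 treats the crossings. Appendix A contains the supporting proofs.

## 2 Governing Equations and Floquet Spectral Setting

### 2.1 Governing equations

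Let $u$ have period $L$. Write $\mu=2\pi/L$ and $D=-i\partial_x$, and let $\langle\cdot\rangle$ denote the spatial mean. We study

$$
iu_t+u_{xx}+2|u|^2u+i\Gamma u+\epsilon\Big[2(s+i\beta)\,u\,|D||u|^2-8i|u|^2u_x+\tfrac i2u_{xxx}+2\Gamma u_x\Big]=0, \tag{2.1}
$$

with $\epsilon>0$ and $s=\pm1$. The mean-flow damped model **NLD-HONLS** has $\beta>0$, $\Gamma=0$. The viscous model **V-HONLS** has $\Gamma>0$, $\beta=0$. The energy $E=\langle|u|^2\rangle$ satisfies

$$
\dot E=-4\epsilon\beta\big\langle|u|^2\,|D||u|^2\big\rangle-2\Gamma\big\langle\bar u\,(1+2\epsilon D)u\big\rangle. \tag{2.2}
$$

The Hilbert transform used in [3] satisfies $\mathscr H\partial_x=|D|$, which gives (2.1) with $s=1$. The convention in [1] is $\mathscr H\partial_x=-|D|$. It gives $s=-1$ with $\beta$ replaced by $-\beta$, so by (2.2) the equation printed there gains energy. We keep the dissipative sign of $\beta$ and allow both signs $s$.

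### 2.2 Floquet spectral terminology

Let $\Delta(\lambda;u)$ be the trace of the monodromy matrix of

$$
y_1'=-i\lambda y_1+uy_2,\qquad y_2'=-\bar uy_1+i\lambda y_2. \tag{2.3}
$$

The Floquet spectrum is the set where $\Delta\in[-2,2]$. It contains $\mathbb R$. We call every zero of $\Delta'=\partial_\lambda\Delta$ a critical point, and the number of critical points with $\operatorname{Im}\lambda>0$ the **index** of $u$.

A potential is **regular** if its real critical points are simple and its nonreal critical points lie outside the spectrum. Its bands in the upper half-plane are then disjoint arcs, and at most one leaves $\mathbb R$ at any point. An evolution through regular potentials has no crossing, so it is organized in the sense of [1].

There are two kinds of crossing. At a **complex crossing**, the value of $\Delta$ at a nonreal critical point passes through $(-2,2)$ from one half-plane to the other. At a **real crossing**, the index changes: a conjugate pair of critical points enters or leaves $\mathbb R$ at a multiple critical point.

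Multiplying $u$ by $e^{i(kx+\phi)}$, with $k\in\mu\mathbb Z$, shifts $\lambda$ by a real constant and multiplies $\Delta$ by $\pm1$. None of these notions is affected.

For a constant $a>0$ we have $\Delta=2\cos(L\sqrt{\lambda^2+a^2})$. The critical points are $0$ and $\pm\sqrt{j^2\mu^2/4-a^2}$, $j\ge1$. If $2a/\mu\notin\mathbb Z$, they are simple and the index is $M=\lfloor2a/\mu\rfloor$. Those in the upper half-plane are the double points

$$
\lambda_j=ia\sin\alpha_j,\qquad \cos\alpha_j=\frac{j\mu}{2a},\qquad 0<\alpha_j<\frac\pi2,\qquad 1\le j\le M.
$$

At $a=\mu/2$ the origin is a triple critical point, and all others are real and simple.

**Lemma 2.1.** *Surround the critical points of a constant $a_*>0$ by disjoint discs of a fixed small radius. If $\|U-a_*\|_\infty$ is small, then $U$ has the same number of critical points as $a_*$ in each disc, and no others. Simple real critical points remain simple and real.*

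*Proof.* Picard iteration and Cauchy's estimate give
$$|\Delta'(\lambda;U)-\Delta'(\lambda;a_*)|\le C\|U-a_*\|_\infty e^{L|\operatorname{Im}\lambda|}.$$
Outside the discs, the explicit formula gives $|\Delta'(\lambda;a_*)|\ge ce^{L|\operatorname{Im}\lambda|}$. Apply Rouché's theorem and conjugation symmetry. ∎

For large $|\lambda|$ these bounds are locally uniform in $a_*$. Hence, along the solutions below, the index can change only at a multiple real critical point.

## 3 Untruncated Carrier–Sideband Formulation

### 3.1 Fourier representation

Fix a carrier wavenumber $k\in\mu\mathbb Z$ and write

$$
u=e^{i(kx+\phi(t))}U,\qquad U=a(t)+v,\qquad v=\sum_{n\ne0}c_n(t)e^{in\mu x},\qquad a>0.
$$

With $\Omega(\xi)=\xi^2-\frac\epsilon2\xi^3$ and $\Gamma_k=\Gamma(1+2\epsilon k)$, equation (2.1) becomes

$$
\begin{aligned}
U_t={}&-i\big(\dot\phi+\Omega(k+D)\big)U-(\Gamma_k+2\epsilon\Gamma D)U+2i(1+4\epsilon k)|U|^2U\\
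&+8\epsilon|U|^2U_x+2\epsilon(is-\beta)U|D||U|^2 .
\end{aligned}
$$

Its mean gives

$$
\dot a=-\Gamma_ka+\operatorname{Re}R,\qquad \dot\phi=-\Omega(k)+2(1+4\epsilon k)a^2+a^{-1}\operatorname{Im}R,
$$

where $R$ is the mean of the terms quadratic and cubic in $v$. For $n\ge1$, the pair $X_n=(c_n,\bar c_{-n})^T$ satisfies

$$
\dot X_n=\mathcal A_n(a)X_n+N_n,\qquad
\mathcal A_n=(i\vartheta_n-n\gamma-\Gamma_k)I+B_n-2\epsilon\Gamma n\mu\begin{pmatrix}1&0\\0&-1\end{pmatrix}, \tag{3.1}
$$

$$
B_n=\begin{pmatrix}i(g_n-d_n)&ig_n-n\gamma\\-ig_n-n\gamma&-i(g_n-d_n)\end{pmatrix}.
$$

The coefficients are

$$
p=1-\tfrac32\epsilon k,\qquad d_n=pn^2\mu^2,\qquad g_n=2a^2(1+4\epsilon k+s\epsilon n\mu),\qquad \gamma=2\epsilon\beta\mu a^2,
$$

$$
\vartheta_n=\big(8\epsilon a^2-\Omega'(k)\big)n\mu+\tfrac\epsilon2n^3\mu^3 .
$$

Direct multiplication gives

$$
B_n^2=-\omega_n^2I,\qquad \omega_n^2=d_n(d_n-2g_n)-n^2\gamma^2.
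$$

The remainders $R$ and $N_n$ are sums of monomials of degree two to four in the sidebands. Assign frequency $m$ to both $c_m$ and $\bar c_{-m}$. A monomial with factor frequencies $n_i$ has **weight** $\sum|n_i|$. Its coefficient is bounded by a constant times its weight, because each nonlinear term contains at most one derivative.

In $R$ the frequencies sum to zero, so every weight is at least 2. In $N_n$ they sum to $n$. A monomial of $N_n$ therefore either has weight at least $n+2$, or has weight $n$ and involves only $X_1,\dots,X_{n-1}$.

### 3.2 Stable carriers

For NLD-HONLS, call the Stokes wave $(k,a)$ **admissible** if

$$p>0,\qquad 3p\mu>4s\epsilon a^2,\qquad d_1>2g_1.$$

Then $\omega_n^2/n^2$ is strictly increasing and exceeds $-\gamma^2$, so all linear sideband modes decay. An admissible wave is **underdamped** if $\omega_1^2>0$, in which case we take $\omega_n>0$. It is **overdamped** if $\omega_1^2<0$.

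Put $\nu_n^\pm=\vartheta_n\pm\omega_n$. An underdamped wave is **nonresonant to order $J$** if no $\nu_n^\pm$ with $n\le J$ equals a sum $\nu_{n_1}^\pm+\dots+\nu_{n_m}^\pm$ with $m\ge2$ and $\sum n_i=n$. The signs are chosen independently. For $J=1$ there is no condition.

For each $J$, nonresonance excludes only finitely many amplitudes. Indeed, the $\omega_n^2$ are pairwise nonproportional quadratic polynomials in $a^2$ with simple roots. Their square roots, together with 1, are thus linearly independent over the rational functions. Since $\omega_n$ occurs exactly once in each relation, no relation holds identically.

Underdamped waves of positive index exist. At $a=\mu/2$,

$$
\omega_1^2=p\epsilon\mu^4\big(-\tfrac{11}2k-s\mu\big)-\tfrac14\epsilon^2\beta^2\mu^6 .
$$

Suppose $\epsilon\mu<\frac12$ and $\epsilon\mu\beta^2<4$. Then this wave is underdamped, with $1+2\epsilon k>0$, in each of the cases

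$$
k=-\mu,\ \ s=\pm1;\qquad\qquad k=0,\ \ s=-1. \tag{3.2}
$$

Slightly larger amplitudes are underdamped and have index one.

Every index occurs. Fix $a,\mu,\beta$ and let $\epsilon\to0$ with $\epsilon k\to-\frac13$. Then $p\to\frac32$, $g_1\to-\frac23a^2$, $\gamma\to0$ and $1+2\epsilon k\to\frac13$. These last carriers are far downshifted, beyond the range in which (2.1) approximates water waves.

### 3.3 Estimates for the full system

Define $\|v\|_\sigma=\sum_{n\neq0}e^{\sigma|n|}|c_n|$ and $\hat a(t)=a(0)e^{-\Gamma_kt}$. Let $\mathcal I=[0,T]$. When $\Gamma=0$ we also allow $\mathcal I=[0,\infty)$.

**Lemma 3.1.** *Suppose the propagators of $\dot X=\mathcal A_n(\hat a(t))X$ from $t'$ to $t\ge t'$ are bounded by $C_0e^{-\theta n(t-t')}$ for some real $\theta$. Let $\theta'<\theta$, and assume $\sigma(t)=\sigma_0+\theta't\ge0$ on $\mathcal I$. There are $\eta,C>0$, independent of $\sigma_0$, such that data with $\rho=\|v(0)\|_{\sigma_0}\le\eta$ generate a unique small solution on $\mathcal I$ with*

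$$
\sup_{\mathcal I}\|v\|_{\sigma(t)}+\int_{\mathcal I}\big\||D|v\big\|_{\sigma(t)}dt\le C\rho,\qquad \sup_{\mathcal I}|a-\hat a|\le C\rho^2. \tag{3.3}
$$

*If $\mathcal R$ is any part of $R$ or $N_n$ whose monomials have weight at least $m$, then*

$$
\int_{\mathcal I}e^{m\sigma(t)}|\mathcal R|\,dt\le C\rho^2. \tag{3.4}
$$

The proof is in Appendix A.1. The hypothesis holds in two situations.

- **Any carrier, either model, finite $T$.** The matrix $\mathcal A_n$ is an imaginary diagonal matrix plus $O(n)$, so some negative $\theta$ works. The data must then be analytic. This is natural for V-HONLS, whose linear term amplifies large negative wavenumbers.
- **NLD-HONLS, all time.** We have $e^{tB_n}=\cos(\omega_nt)I+\omega_n^{-1}\sin(\omega_nt)B_n$, and $B_n/\omega_n$ is bounded for large $n$. Thus $\theta=\gamma$ works for underdamped waves, and $\theta=\gamma-|\omega_1|>0$ works for overdamped waves.

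In the second situation take $\theta'>0$. Then (3.4) shows that $a(t)$ has a limit $a_\infty$, with

$$
|a(t)-a_\infty|\le C\rho^2e^{-2\sigma(t)}. \tag{3.5}
$$

The linear decay rate $n\gamma$ of the $n$th sideband equals that of a product of $n$ first sidebands. The nonlinear forcing therefore need not decay faster than the mode it drives. Nonresonance controls this borderline effect.

**Proposition 3.2.** *Let $(k,a_*)$ be underdamped and nonresonant to order $J$. If $|a(0)-a_*|$ and $\delta=\|v(0)\|_0$ are small, the NLD-HONLS solution is global. With coefficients evaluated at $a_\infty$, and uniformly for $t\ge0$,*

$$
X_n(t)=e^{(i\vartheta_n-n\gamma)t}\big[e^{tB_n}X_n(0)+O(\delta^2)\big],\qquad 1\le n\le J, \tag{3.6}
$$

$$
\sum_{n\ge1}e^{\gamma t\min(n,J)}|X_n(t)|\le C\delta. \tag{3.7}
$$

The proof is in Appendix A.2.

## 4 Amplitude–Phase Formulation and Long-Time Phase Dynamics

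### 4.1 Phase and asymmetry equations

Set

$$
r_n=|c_n|,\qquad \psi_j=\arg(c_jc_{-j}),\qquad S_j=r_j^2+r_{-j}^2,\qquad W_j=r_j^2-r_{-j}^2 .
$$

The $\psi_j$ are the interaction phases of [1], and $W_j$ is the **sideband asymmetry**. The linear part of (3.1) gives

$$
\dot\psi_j=2(g_j-d_j)+\Big(\frac{r_j}{r_{-j}}+\frac{r_{-j}}{r_j}\Big)\big(g_j\cos\psi_j+j\gamma\sin\psi_j\big), \tag{4.1}
$$

$$
\dot W_j=-2(j\gamma+\Gamma_k)W_j-4\epsilon\Gamma j\mu\,S_j. \tag{4.2}
$$

The coefficient of $\sin\psi_j$ in (4.1) is the leading part of $\kappa_j$ in [1], with the opposite sign. The dissipative feedback thus points toward $\psi_j=\pi$, where equal sidebands leave $|u|^2$ unmodulated to first order. For equal sidebands, (4.1) is Adler's equation [16].

Equation (4.2) reflects the fact that $e^{tB_j}$ preserves $W_j$. Mean-flow damping only rescales the asymmetry. Viscous damping can drive it through zero.

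### 4.2 Drift, bounded motion and locking

Using the initial sidebands and the coefficients at $a_\infty$, define

$$
q_j^\pm=(d_j-g_j)r_{\pm j}^2-r_jr_{-j}\big(g_j\cos\psi_j+j\gamma\sin\psi_j\big).
$$

**Theorem 4.1.** *Consider NLD-HONLS with $|a(0)-a_*|$ and $\delta=\|v(0)\|_0$ small. There is a constant $C$ for which the following hold, with coefficients evaluated at $a_\infty$.*

*(a) Let $(k,a_*)$ be underdamped and nonresonant to order $j$, and suppose both $|q_j^\pm|>C\delta^3$. Then $c_j$ and $c_{-j}$ never vanish, and the unwrapped phase satisfies*

$$
\psi_j(t)=\begin{cases}-2\omega_jt+O(1)&\text{if }q_j^+>0\text{ and }q_j^->0,\\ O(1)&\text{otherwise.}\end{cases}
$$

*(b) Let $(k,a_*)$ be overdamped. Suppose the component of $X_1(0)$ along the eigenvector of $B_1$ with eigenvalue $|\omega_1|$ exceeds $C\delta^2$ in norm. Then*

$$
\lim_{t\to\infty}e^{i\psi_1(t)}=z_*:=\frac{ig_1-\gamma}{|\omega_1|+i(d_1-g_1)} .
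$$

*Proof.* (a) Write $e^{tB_j}X_j(0)=e^{i\omega_jt}x^++e^{-i\omega_jt}x^-$, where $x^\pm=\frac12\big(I\pm B_j/(i\omega_j)\big)X_j(0)$. The two components satisfy

$$
|x_1^+|^2-|x_1^-|^2=-q_j^+/\omega_j,\qquad |x_2^+|^2-|x_2^-|^2=q_j^-/\omega_j .
$$

Since $x^\pm=O(\delta)$, for large $C$ one exponential in each component dominates the other together with the error in (3.6). Neither component vanishes, and each has the argument of its dominant term up to a bounded error. Subtracting the two arguments gives

$$
\psi_j=-\omega_j(\operatorname{sgn}q_j^++\operatorname{sgn}q_j^-)t+O(1).
$$

Admissibility and $\omega_j^2>0$ imply $d_j-g_j>(g_j^2+j^2\gamma^2)^{1/2}$. Hence $q_j^++q_j^->0$, and the two numbers cannot both be negative.

(b) Let $\theta=\gamma-|\omega_1|$. Apply Lemma 3.1 with $\sigma_0=0$ and $\theta'$ slightly below $\theta$. By (3.3)–(3.5), the vector $Y=e^{(\theta-i\vartheta_1)t}X_1$ solves

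$$
\dot Y=(B_1-|\omega_1|)Y+F,\qquad \int_0^\infty|F|\,dt\le C'\delta^2 .
$$

The matrix has eigenvalues $0$ and $-2|\omega_1|$, and its kernel is spanned by $(z_*,1)^T$, with $|z_*|=1$. So $Y$ converges to an element of the kernel within $O(\delta^2)$ of the corresponding component of $X_1(0)$. That limit is nonzero. ∎

In the underdamped case, equal sidebands of size comparable to $\delta$ always give drift, despite the restoring term. Bounded motion occurs when one sideband is sufficiently small relative to the other and $g_j\cos\psi_j+j\gamma\sin\psi_j>0$.

## 5 Floquet Crossings Under the Two Damping Mechanisms

### 5.1 Critical values

The next lemma expresses the critical values through the variables of Section 4. Its leading term is equivalent to the known first-order splitting of a double point [3, 9]. The all-time result depends on the weighted remainder.

**Lemma 5.1.** *Let $j<2a_*/\mu\notin\mathbb Z$, and let $a$ be near $a_*$. Let $w\ge1$ be an even function on $\mathbb Z$ with $w(m+n)\le w(m)w(n)$. If $\rho=\sum w(n)|c_n|$ is small, the critical point $\lambda_j^c$ of $U=a+v$ near $\lambda_j$ satisfies*

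$$
(-1)^j\Delta(\lambda_j^c)-2=\frac{L^2\,\Xi_j}{4\cos^2\alpha_j}+O\Big(\frac{\rho^3}{w(j)^2}\Big), \tag{5.1}
$$

$$
\Xi_j=2r_jr_{-j}\cos\psi_j-S_j\cos2\alpha_j+iW_j\sin2\alpha_j .
$$

*The constants do not depend on $w$.*

The proof is in Appendix A.3. To leading order, a complex crossing requires

$$
W_j=0,\qquad \cos\psi_j<\cos2\alpha_j .
$$

This arc of phases is centered at $\pi$, the value toward which the restoring term points. The obstruction to crossing comes from (4.2).

### 5.2 Persistence of the band configuration

**Theorem 5.2.** *Suppose $2a_*/\mu\notin\mathbb Z$ and $M=\lfloor2a_*/\mu\rfloor\ge1$. Let $(k,a_*)$ be underdamped and nonresonant to order $M$.*

*(a) There are $\eta,C>0$ with the following property. If $\delta=\|v(0)\|_0$ and*

$$
|a(0)-a_*|+\delta<\eta,\qquad |W_j(0)|>C\delta^3\quad(1\le j\le M),
$$

*then the NLD-HONLS solution is regular, with index $M$, for every $t\ge0$. In particular it has no crossing.*

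*(b) Let $\Gamma>0$ and $1+2\epsilon k>0$. There is $\sigma_0$ such that, if $|a(0)-a_*|+\|v(0)\|_{\sigma_0}$ is small, the V-HONLS solution has at least $M$ real crossings.*

*Proof.* (a) By Lemma 2.1, the real critical points remain simple, and the only ones in the upper half-plane are $\lambda_1^c,\dots,\lambda_M^c$. Since $e^{tB_j}$ preserves $W_j$, formula (3.6) gives

$$
W_j(t)=e^{-2j\gamma t}\big(W_j(0)+O(\delta^3)\big).
$$

At time $t$, apply Lemma 5.1 with $w(n)=e^{\gamma t\min(|n|,j)}$. By (3.7), $\rho\le C'\delta$. Therefore

$$
(-1)^j\operatorname{Im}\Delta(\lambda_j^c)=\tfrac12L^2\tan\alpha_j\;e^{-2j\gamma t}\big(W_j(0)+O(\delta^3)\big)
$$

uniformly in $t$, where $\alpha_j$ is evaluated at $a(t)$. For large $C$ this never vanishes.

(b) Choose $0=t_0<\dots<t_M=T$ so that $2a_*e^{-\Gamma_kt_m}/\mu\in(M-m,M-m+1)$. Apply Lemma 3.1 on $[0,T]$ with $\theta'<\theta<0$ and $\sigma_0=|\theta'|T$. The function $U$ stays uniformly close to $\hat a(t)$. By Lemma 2.1, the index equals $M-m$ near $t_m$. Each interval $(t_m,t_{m+1})$ thus contains a real crossing. ∎

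The two sets of hypotheses overlap in a nonempty open set. It contains $a(0)=a_*$, $v(0)=\delta v_0$ for small $\delta$, whenever $v_0$ is a mean-zero trigonometric polynomial with $W_1,\dots,W_M\ne0$.

On bounded time intervals the mechanism also applies to unstable carriers, including the two-mode background of [1].

**Corollary 5.3.** *Fix $T$, any carrier with $2a(0)/\mu\notin\mathbb Z$, and a mean-zero trigonometric polynomial $v_0$. Let $v(0)=\delta v_0$ with $\delta$ sufficiently small.*

*(a) If $W_j(v_0)\neq0$ for all $j<2a(0)/\mu$, then NLD-HONLS has no crossing on $[0,T]$.*

*(b) Suppose that at some $t_*\in(0,T)$ the linearized viscous solution has $r_j=r_{-j}>0$ and $\cos\psi_j<\cos2\alpha_j$, where $j<2\hat a(t_*)/\mu\notin\mathbb Z$. Then V-HONLS has a complex crossing near $t_*$.*

*Proof.* By Lemma 3.1, $X_j/\delta$ differs from the linearized solution by $O(\delta)$ on $[0,T]$. Use Lemma 2.1 and (5.1) with $w=1$. By (4.2), the linearized $W_j$ never vanishes in case (a). In case (b) it changes sign transversally at $t_*$, where $\operatorname{Re}\Xi_j<0$. ∎

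### 5.3 Arbitrarily many crossings against none

Assume now that $(k,\mu/2)$ is underdamped and $1+2\epsilon k>0$, as in (3.2). Let $\mathcal U(K,\delta)$ be the set of data with

$$
\big|E-\tfrac14\mu^2-K\delta^2\big|<\delta^3,\qquad |c_{\pm1}-(\delta\pm\delta^2)|<\delta^4,\qquad \sum_{|n|\ge2}\delta^{-|n|}|c_n|<\tfrac12 .
$$

For small $\delta$ this set is nonempty, and it is open in the Fourier norm with weight $\delta^{-|n|}$. Its elements obey the hierarchy of [1], in which each sideband pair is controlled by a further power of $\delta$. With $d_1,g_1$ evaluated at $a=\mu/2$, put

$$
\omega_*=\sqrt{d_1(d_1-2g_1)},\qquad h=\tfrac32(1-2g_1/d_1)>0 .
$$

**Theorem 5.4.** *There is $K>0$ such that, for every $\Gamma_0>0$ and all sufficiently small $\delta$, every datum in $\mathcal U(K,\delta)$ has the following two properties.*

*(a) Its NLD-HONLS solution is global and is regular, with index one, for all $t\ge0$.*

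*(b) Its V-HONLS solution with $\Gamma=\Gamma_0\delta^2$ has at least*

$$
\frac{4h\omega_*}{\pi(1+2\epsilon k)\mu^2\,\Gamma_0}-2
$$

*real crossings, each at a critical point with $\Delta\ne\pm2$.*

Taking $\Gamma_0$ small, and then $\delta=\sqrt{\Gamma/\Gamma_0}$, gives the statement in the abstract.

*Proof.* **Step 1: the discriminant near the origin.** In both models apply Lemma 3.1 with $e^{\sigma_0}=\eta/(3\delta)$, so that $\|v(0)\|_{\sigma_0}\le\eta$. Set $\ell(t)=e^{-\sigma(t)}$. Then $\sum\ell^{-|n|}|c_n|\le C$. Appendix A.4 shows that, locally uniformly in $\lambda$,

$$
\Delta=2\cos L\zeta+\frac{L\sin L\zeta}{\zeta(\mu^2-4\zeta^2)}\,(H-2\mu\lambda W_1)+O(\ell^4), \tag{5.2}
$$

where

$$
\zeta^2=\lambda^2+E,\qquad H=\mu^2S_1-2a^2|c_1+\bar c_{-1}|^2 .
$$

In terms of $m=\zeta^2-\mu^2/4$,

$$
2\cos L\zeta=-2+\frac{L^2m^2}{\mu^2}+O(m^3),\qquad
\frac{L\sin L\zeta}{\zeta(\mu^2-4\zeta^2)}=\frac{L^2}{2\mu^2}\Big(1-\frac{3m}{\mu^2}+O(m^2)\Big).
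$$

In both cases below, $\ell=O(\delta)$, $E-\mu^2/4=O(\delta^2)$, $H=O(\delta^2)$ and $W_1=O(\delta^3)$. Differentiating (5.2) then gives, for bounded $y$,

$$
\frac{\mu^2}{4L^2\delta^3}\Delta'(\delta y)=y^3+Py-Q+O(\delta), \tag{5.3}
$$

$$
P=\frac1{\delta^2}\Big(E-\frac{\mu^2}4-\frac{3H}{4\mu^2}\Big),\qquad Q=\frac{\mu W_1}{4\delta^3}.
$$

By Lemma 2.1, all critical points other than these three are real and simple.

**Step 2: mean-flow damping.** Take $\theta'$ equal to three quarters of the value of $\gamma$ at $a=\mu/2$. By (3.5), $a(t)-a_\infty=O(\ell^2)$. Every monomial of $N_1$ has weight at least 3. So (3.4) and variation of constants give

$$
X_1=e^{(i\vartheta_1-\gamma)t}\big[e^{tB_1}X_1(0)+O(\delta^3)\big],\qquad W_1=4\delta^3e^{-2\gamma t}(1+O(\delta)),
$$

with coefficients at $a_\infty$. Since $4\theta'>2\gamma$, we also have $\ell^4=O(\delta W_1)$ uniformly in $t$.

The quantities $E(t)-E(0)$ and $H$ are $O(\delta^2)$, with constants independent of $K$ once $\delta$ is small. Fix $K>h$ so large that $1\le P\le2K$ for all $t$. The cubic in (5.3) then has one simple real root and a nonreal pair. The index is therefore one, and the real critical points are simple.

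It remains to show that the nonreal critical point stays off the spectrum. Split $\Delta=\Delta_e+\Delta_o$ into even and odd parts in $\lambda$, and put $\Delta_\tau=\Delta_e+\tau\Delta_o$ for $0\le\tau\le1$. Formula (5.3) holds for $\Delta_\tau$ with $\tau Q$ in place of $Q$. Thus $\Delta_\tau$ has a simple critical point $\lambda(\tau)$ with

$$c\delta\le\operatorname{Im}\lambda(\tau)\le|\lambda(\tau)|\le C\delta.$$

By symmetry, $\lambda(0)$ is imaginary and $\Delta_e(\lambda(0))$ is real. The odd part of the remainder in (5.2) vanishes at $\lambda=0$, so it is $O(|\lambda|\ell^4)$. For $|\lambda|\le C\delta$ this yields

$$
\Delta_o(\lambda)=-\frac{L^2}{\mu}\,\lambda W_1\,(1+O(\delta)).
$$

Because $\lambda(\tau)$ is critical, $\frac{d}{d\tau}\Delta_\tau(\lambda(\tau))=\Delta_o(\lambda(\tau))$. Consequently

$$
\operatorname{Im}\Delta(\lambda(1))=\int_0^1\operatorname{Im}\Delta_o(\lambda(\tau))\,d\tau<0 .
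$$

This holds at every $t\ge0$ and proves (a).

**Step 3: viscous damping.** Work on a fixed interval $[0,T]$. The condition $\sigma(t)\ge0$ holds for small $\delta$. By (3.4), $a=\mu/2+O(\delta^2)$ and

$$
X_1=e^{i\vartheta_1t}e^{tB_1}X_1(0)+O(\delta^3),
$$

where now the coefficients are taken at $a=\mu/2$, $\beta=0$. Hence $Q=\mu+O(\delta)$.

Since $B_1(1,1)^T=i(2g_1-d_1)(1,-1)^T$, we also obtain

$$
H=\tfrac12\mu^2|c_1-\bar c_{-1}|^2+O(\delta^4)=2\mu^2\delta^2(1-2g_1/d_1)\sin^2\omega_*t+O(\delta^3).
$$

Combining this with the energy law (2.2) gives

$$
P(t)=K-bt-h\sin^2\omega_*t+O(\delta),\qquad b=\tfrac12\Gamma_0(1+2\epsilon k)\mu^2 .
$$

The cubic $y^3+Py-\mu$ has a nonreal pair of roots when $P>P_c:=-3(\mu/2)^{2/3}$. It has three simple real roots when $P<P_c$.

Consider the interval on which $0<K-P_c-bt<h$. It has length $h/b$ and lies in $t>0$. Let $T$ be its right endpoint. For small $\delta$, the index is one at the even multiples of $\pi/(2\omega_*)$ in this interval, and zero at the odd multiples. There are at least $2\omega_*h/(\pi b)-1$ such times, and a real crossing lies between each consecutive pair. This gives the stated count.

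Finally, the limiting cubic has no triple root, since $\mu\ne0$. At each crossing the multiple zero of $\Delta'$ is thus exactly double, so $\Delta$ is strictly monotone through it along $\mathbb R$. Since $|\Delta|\le2$ on $\mathbb R$, we have $|\Delta|<2$ at that point. ∎

**Remark 5.5.** Mean-flow damping does not prevent crossings for all data. If $P_c<K<0$ and $\delta$ is small, then (5.3) gives index one at $t=0$. By (2.2), $a_\infty^2\le E(0)<\mu^2/4$, so the index is eventually zero. Every NLD-HONLS solution starting in $\mathcal U(K,\delta)$ then has a real crossing. A band reaching the real axis was observed numerically in [3, §3.1].

## 6 Conclusion

The spectral contrast reported in [1, 2] holds for the full equations on open sets of small modulations. Mean-flow damping removes the sidebands and leaves the carrier amplitude almost unchanged. It preserves the sign of each sideband asymmetry, and this keeps the nonreal critical values off the real axis for all time.

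Viscous damping can reverse an asymmetry, which gives a complex crossing if the interaction phase lies in the arc of Section 5.1. It also lowers the carrier through threshold amplitudes. There the higher-order terms make the spectrum oscillate, and a slow passage produces many real crossings.

The restoring term locks $\psi_1$ for overdamped waves. For underdamped waves the phases can drift indefinitely while the band configuration persists. Extending these conclusions to strongly focusing breathers remains open.

## A Supporting Estimates and Spectral Calculations

### A.1 Proof of Lemma 3.1

We use an $\ell^1$ fixed-point scheme of the type in [12]. Parabolic smoothing by a related nonlocal damping appears in [13].

For $\sigma\ge0$ the norm $\|\cdot\|_\sigma$ is submultiplicative. The bound on the coefficients in Section 3.1 gives, for $\|v\|_\sigma\le1$,

$$
|R|+\sum_ne^{n\sigma}|N_n|\le C\|v\|_\sigma\big\||D|v\big\|_\sigma,\qquad
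e^{m\sigma}|\mathcal R|\le C\|v\|_\sigma\big\||D|v\big\|_\sigma. \tag{A.1}
$$

Write (3.1) as $\dot X_n=\mathcal A_n(\hat a)X_n+\tilde N_n$. Then $|\tilde N_n-N_n|\le Cn|a-\hat a||X_n|$. Duhamel's formula gives

$$
e^{n\sigma(t)}|X_n(t)|\le C_0e^{-(\theta-\theta')nt}e^{n\sigma_0}|X_n(0)|+C_0\int_0^te^{-(\theta-\theta')n(t-t')}e^{n\sigma(t')}|\tilde N_n|\,dt' .
$$

Let $[v]$ denote the left side of the first inequality in (3.3). Integration of the exponential kernel gains a factor $1/n$, which compensates the derivative in $[v]$. Summing over $n$, we find that the Duhamel map $(a,v)\mapsto(a^\sharp,v^\sharp)$ satisfies

$$
[v^\sharp]\le C\rho+C\big([v]+\sup|a-\hat a|\big)[v],\qquad \sup|a^\sharp-\hat a|\le C[v]^2 .
$$

The nonlinear terms are multilinear in $v$ and smooth in $a$, so the corresponding difference estimates hold. For small $\rho$ the map is a contraction on a ball of radius $O(\rho)$. This proves (3.3), and (A.1) gives (3.4). The phase $\phi$ is recovered by integration.

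The constants depend only on $C_0$, $\theta-\theta'$, the range of $\hat a$, and bounds for the parameters (including $T$ if $\Gamma>0$). ∎

### A.2 Proof of Proposition 3.2

The argument is a finite-order Poincaré normalization [17]. Choose $\theta'$ so that $J\gamma/(J+1)<\theta'<\gamma$ for all amplitudes near $a_*$. Apply Lemma 3.1 with $\sigma_0=0$. Evaluate the coefficients at $a_\infty$, and put $\varsigma=(J+2)\theta'-J\gamma>0$.

For $n\le J$, the vector $Y_n=e^{n\gamma t}X_n$ satisfies

$$
\dot Y_n=(i\vartheta_n+B_n)Y_n+G_n(Y_1,\dots,Y_{n-1})+F_n .
$$

Here $G_n$ is the polynomial formed by the monomials of weight $n$, with $G_1=0$. The term $F_n$ contains the monomials of higher weight and the corrections due to $a(t)-a_\infty$. By (3.3)–(3.5),

$$
\int_t^\infty|F_n|\,dt'\le C\delta^2e^{-\varsigma t}.
$$

We prove by induction that $Y_n=T_n+O(\delta^2e^{-\varsigma t})$. Here $T_n$ is a trigonometric polynomial with coefficients $O(\delta)$, whose frequencies are sums $\sum\nu_{n_i}^\pm$ with $\sum n_i=n$.

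Assume this for the lower indices. Then $G_n(Y)=G_n(T)+O(\delta^3e^{-\varsigma t})$. The polynomial $G_n(T)$ has coefficients $O(\delta^2)$, and each of its frequencies is a sum of at least two terms. By nonresonance, these frequencies stay away from $\nu_n^\pm$ for amplitudes near $a_*$. The equation forced by $G_n(T)$ therefore has a trigonometric particular solution $T_n^\circ=O(\delta^2)$.

The group $e^{t(i\vartheta_n+B_n)}$ is bounded for $t\in\mathbb R$. Variation of constants for the remaining, integrable forcing gives

$$
Y_n=T_n^\circ+e^{t(i\vartheta_n+B_n)}Z_n+O(\delta^2e^{-\varsigma t}),
$$

with a constant vector $Z_n=X_n(0)+O(\delta^2)$. This closes the induction and proves (3.6).

In (3.7), the terms with $n\le J$ are bounded by (3.6). The others are bounded by (3.3), since $n\theta'>J\gamma$ for $n>J$. ∎

### A.3 Proof of Lemma 5.1

We adapt the Lyapunov–Schmidt method of [11] to the imaginary double points of a constant potential. Write (2.3) as $(\mathcal L_0+V)y=\lambda y$, where

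$$
\mathcal L_0=\begin{pmatrix}i\partial_x&-ia\\-ia&-i\partial_x\end{pmatrix},\qquad V=\begin{pmatrix}0&-iv\\-i\bar v&0\end{pmatrix}.
$$

On functions with $y(x+L)=(-1)^jy(x)$, the eigenvalues are the zeros of $(-1)^j\Delta-2$. Both operators are symmetric for the bilinear form $(f,g)=\langle f_1g_2+f_2g_1\rangle$.

Put $\alpha=\alpha_j$. The eigenvalue $\lambda_j$ of $\mathcal L_0$ is semisimple, with eigenfunctions

$$
e_\pm=\big(e^{\mp i\alpha/2},\ \pm ie^{\pm i\alpha/2}\big)^Te^{\pm ij\mu x/2}.
$$

They satisfy $(e_\pm,e_\pm)=0$ and $(e_+,e_-)=-2\sin\alpha$.

Let $\Pi$ be the spectral projection onto their span. The reduced resolvent $\mathcal G=(1-\Pi)(\lambda-\mathcal L_0)^{-1}$ is a matrix Fourier multiplier. It is analytic and uniformly bounded in a fixed disc about $\lambda_j$. For small $\rho$, the series

$$\mathcal T=V+V\mathcal GV+V\mathcal GV\mathcal GV+\cdots$$

converges on $\ell^1$ and is symmetric. Eliminating the range of $1-\Pi$ reduces the eigenvalue problem in this disc to

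$$
(\lambda-\lambda_j-t_0)^2=t_+t_-,\qquad t_0=\frac{(\mathcal Te_+,e_-)}{(e_+,e_-)},\qquad t_\pm=\frac{(\mathcal Te_\pm,e_\pm)}{(e_+,e_-)} .
$$

The two diagonal entries of the reduced matrix agree because $\mathcal T$ is symmetric. Also $t_0=O(\rho^2)$, because $v$ has mean zero.

Every term of $t_\pm$ is a product of Fourier coefficients whose frequencies $n_i$ sum to $\mp j$. For such a product, $w(j)\le\prod w(n_i)$. Hence $t_\pm=O(\rho/w(j))$, and the terms of degree at least two contribute $O(\rho^2/w(j))$. The linear terms come from

$$
(Ve_\pm,e_\pm)=i\big(c_{\mp j}e^{\pm i\alpha}-\bar c_{\pm j}e^{\mp i\alpha}\big),
$$

and the product of these two numbers is $-\Xi_j$. With $\varrho=\rho^2/w(j)^2$, we obtain uniformly in the disc

$$
\tau:=t_+t_-=-\frac{\Xi_j}{4\sin^2\alpha}+O(\rho\varrho),\qquad \tau=O(\varrho).
$$

Use $z=\lambda-\lambda_j-t_0(\lambda)$ as a local coordinate. By Rouché's theorem, $(-1)^j\Delta-2$ and $z^2-\tau(z)$ each have two zeros in a fixed small disc. Their zero sets agree, so the multiplicities agree too. Thus

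$$
(-1)^j\Delta-2=G(z)\big(z^2-\tau(z)\big),
$$

with $G$ analytic and nonzero. On the boundary circle, $G$ differs by $O(\rho)$ from its value for $v=0$. The maximum principle and the explicit unperturbed discriminant give $G(0)=L^2\tan^2\alpha+O(\rho)$.

At the critical point, $G\,(2z-\tau')+G'\,(z^2-\tau)=0$. Cauchy's estimate gives $\tau'=O(\varrho)$, and therefore $z=O(\varrho)$. The critical value is $-G(0)\tau(0)+O(\varrho^2)$, which is (5.1). ∎

### A.4 Proof of (5.2)

The Picard series for $\Delta$ is analytic in $U$ and $\bar U$, regarded as independent functions. Multiply each $c_n$ and $\bar c_n$ by $(z/\ell)^{|n|}$. This produces a bounded analytic function of $z$ on the unit disc, whose value at $z=\ell$ is $\Delta$.

That function is even, because $z\mapsto-z$ is translation by $L/2$. Its $z^2$ coefficient has no term linear in the second sidebands, again by translation invariance. Up to $O(\ell^4)$, it therefore suffices to expand to second order with $v=c_1e^{i\mu x}+c_{-1}e^{-i\mu x}$.

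The ratio $f=y_2/y_1$ in (2.3) solves

$$f'=2i\lambda f-\bar U-Uf^2.$$

A periodic solution gives $\Delta=2\cos L\tilde\zeta$, where $i\tilde\zeta=-i\lambda+\langle Uf\rangle$. Let $\zeta_0^2=\lambda^2+a^2$, and assume first that $2\zeta_0\notin\mu\mathbb Z$. The implicit function theorem gives a periodic solution $f=f_0+f_1+f_2+\cdots$, with $f_0=i(\lambda+\zeta_0)/a$ and

$$
f_1'=-2i\zeta_0f_1-\bar v-f_0^2v,\qquad f_2'=-2i\zeta_0f_2-af_1^2-2f_0vf_1 .
$$

The first-order correction to $\tilde\zeta$ vanishes. Averaging the second equation shows that the second-order correction $\zeta_2$ satisfies

$$
2\zeta_0\zeta_2=a^2\langle f_1^2\rangle+2i\lambda\langle vf_1\rangle .
$$

Put $\chi=f_0^2$ and $Z=c_1c_{-1}$. The Fourier coefficients of $f_1$ are $i(\bar c_{\mp1}+\chi c_{\pm1})/(2\zeta_0\pm\mu)$. Therefore

$$
\langle f_1^2\rangle=\frac{2(\bar Z+\chi S_1+\chi^2Z)}{\mu^2-4\zeta_0^2},\qquad
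\langle vf_1\rangle=-i\,\frac{2\zeta_0S_1+\mu W_1+4\zeta_0\chi Z}{\mu^2-4\zeta_0^2}.
$$

Using $a^2\chi+2\lambda\zeta_0=-(a^2+2\lambda^2)$ and $\chi(a^2\chi+4\lambda\zeta_0)=a^2$, we find

$$
2\zeta_0\zeta_2=S_1-\frac{H-2\mu\lambda W_1}{\mu^2-4\zeta_0^2}.
$$

The quadratic term of $\Delta$ is this expression multiplied by $-L\sin(L\zeta_0)/\zeta_0$. Both sides of that identity are entire in $\lambda$, so the restriction on $\zeta_0$ can be dropped. Finally, $E=a^2+S_1+O(\ell^4)$. Replacing $\zeta_0^2$ by $\lambda^2+E$ absorbs the term $S_1$ and gives (5.2). ∎

## References

[1] C. M. Schober, Interaction-phase dynamics and spectral organization in damped higher-order nonlinear Schrödinger models, arXiv:2605.26811 (2026).

[2] C. M. Schober and A. Islas, Soliton-like rogue wave dynamics in dissipative higher-order NLS models: a Floquet spectral perspective, *Stud. Appl. Math.* 155 (2025); arXiv:2507.20375.

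[3] C. M. Schober and A. Islas, Nonlinear damped spatially periodic breathers and the emergence of soliton-like rogue waves, *Physica D* 438 (2022); arXiv:2203.13488.

[4] C. M. Schober and A. Islas, Higher-order extensions of weakly viscous Dysthe theory and a phase-lag model for nonlinear mean-flow damping, arXiv:2608.04473 (2026).

[5] T. B. Benjamin and J. E. Feir, The disintegration of wave trains on deep water. Part 1, *J. Fluid Mech.* 27 (1967), 417–430.

[6] V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, *Soviet Phys. JETP* 34 (1972), 62–69.

[7] Y. Kato and M. Oikawa, Wave number downshift in modulated wavetrain through a nonlinear damping effect, *J. Phys. Soc. Japan* 64 (1995), 4660–4669.

[8] J. D. Carter and A. Govan, Frequency downshift in a viscous fluid, *Eur. J. Mech. B/Fluids* 59 (2016), 177–185.

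[9] P. G. Grinevich and P. M. Santini, The finite gap method and the analytic description of the exact rogue wave recurrence in the periodic NLS Cauchy problem. 1, *Nonlinearity* 31 (2018); arXiv:1707.05659.

[10] F. Coppini, P. G. Grinevich and P. M. Santini, The effect of a small loss or gain in the periodic NLS anomalous wave dynamics. I, arXiv:1910.13176.

[11] P. Djakov and B. Mityagin, Instability zones of periodic 1-dimensional Schrödinger and Dirac operators, *Russian Math. Surveys* 61 (2006), 663–766.

[12] Z. Lei and F. Lin, Global mild solutions of Navier–Stokes equations, *Comm. Pure Appl. Math.* 64 (2011), 1297–1304.

[13] N. Kishimoto and Y. Tsutsumi, Well-posedness of the Cauchy problem for the kinetic DNLS on **T**, arXiv:2108.13001.

[14] A. Belloni and F. Giuliani, Global well-posedness and uniform long-time control for a class of periodic NLS-Dysthe equations, arXiv:2610.14786 (2026).

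[15] H. Segur et al., Stabilizing the Benjamin–Feir instability, *J. Fluid Mech.* 539 (2005), 229–271.

[16] R. Adler, A study of locking phenomena in oscillators, *Proc. IRE* 34 (1946), 351–357.

[17] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, 2nd ed., Springer, 1988.
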